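\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Cb}{C_{\vec b}}
\newcommand{\Mb}{\mathcal M_{\vec b}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Reverse sparse bounds and joint oscillation]{Reverse sparse bounds and exact joint oscillation conditions for bilinear commutators}
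\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We characterize the pairs of complex-valued symbols for which the mixed
second-order commutators of the bilinear Riesz transforms are bounded from
$L^{p_1}\times L^{p_2}$ to $L^p$, where $1/p=1/p_1+1/p_2\ge1$. The condition
is an explicit Carleson-type inequality for the local $L^{p_i'}$ oscillations
of the symbols, with no increase in the exponents. It is detected by finitely
many Riesz transforms, and it gives the same bound for every bilinear
Calder\'on--Zygmund operator.

The main tool is a converse to the sharp maximal estimate. For nonnegative
inputs, the bilinear maximal function is pointwise controlled by finitely many
Riesz transforms and the product. As a second consequence, for two arbitrary
input weights and an $A_\infty$ output weight, these transforms are bounded
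exactly when the bilinear maximal operator is.
\end{abstract}

\maketitle

\section{Introduction and main results}

For one symbol, the theorem of Coifman, Rochberg, and Weiss \cite{CRW} is a
complete answer: finitely many Riesz transforms detect an oscillation
condition, and that condition controls the commutator of every
Calder\'on--Zygmund operator. With two different symbols, a large oscillation
of one can be offset by a small oscillation of the other, and the right
condition is harder to identify.

Hyt\"onen, Li, and Oikari \cite{HLO} placed the $L^2$ norm of a linear
two-symbol commutator between joint oscillation quantities with exponents $2$
and $2+\varepsilon$, and showed that neither is a characterization. A further
sufficient condition appears in \cite{HytCB}. Wu \cite{Wu} proved bilinear
estimates of the same kind, even for rough kernels, and left open the gap
between the exponents. For the mixed commutator from $L^2\times L^2$ to $L^1$,
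Wu's necessary condition is the finiteness of $S_{2,2}$, where
\[
S_{r,t}(b_1,b_2)=\sup_Q\av{|b_1-\av{b_1}_Q|}_{r,Q}\av{|b_2-\av{b_2}_Q|}_{t,Q}.
\]
We find the exact condition in this case, and in the whole range $p\le1$, for
smooth kernels.

Upper estimates in the multilinear theory \cite{GT,KS} rest on the sharp
maximal inequalities of P\'erez and Torres \cite{PT} and of Lerner, Ombrosi,
P\'erez, Torres, and Trujillo-Gonz\'alez \cite{LOPTT}, or on sparse domination.
The sparse bounds for commutators that we use are due to Kunwar and Ou
\cite{KO}, following \cite{LOR}. Lower estimates have been obtained by Fourier
expansion of the reciprocal kernel \cite{Jan} and by approximate weak
factorization \cite{Hyt,Oik}. These methods, like the one in \cite{Wu}, test
the operator on one cube at a time. The exact condition involves sums over
many scales, so we need a way to reverse sparse domination.

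The problem contains a two-weight problem, with the symbols acting as weights.
For positive dyadic operators, two-weight bounds are characterized by testing
\cite{NTV,LSU}. For linear singular integrals, bump conditions are sufficient
(see \cite{Zhou} for a recent result), but boundedness of the Hilbert transform
and of the maximal operator are different properties \cite{LSUH,RS}. We show
that for bilinear singular integrals one unweighted position is enough to
remove this difference. The linear prototype is Stein's theorem \cite{SteLlogL}
that a nonnegative function with integrable Riesz transforms is locally in
$L\log L$.

Let $d\ge1$. For $\Omega\in C^\infty(S^{2d-1})$ with mean zero, put
\[
T_\Omega(f_1,f_2)(x)=\operatorname{p.v.}\iint K_\Omega(x,y,z)f_1(y)f_2(z)\,dy\,dz,
\quad
K_\Omega(x,y,z)=\frac{\Omega(x-y,x-z)}{|(x-y,x-z)|^{2d}},
\]
where $\Omega$ is extended homogeneously of degree zero. Let $\cY_n$ be a fixed
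basis for the span of the spherical harmonics of degrees $1,\dots,n$ on
$S^{2d-1}$. The operators $T_Y$, $Y\in\cY_n$, are the \emph{bilinear Riesz
transforms of order at most $n$}. For a bilinear operator $T$, write
\[
\begin{aligned}
[b,T]_1(f_1,f_2)&=bT(f_1,f_2)-T(bf_1,f_2),\\
[b,T]_2(f_1,f_2)&=bT(f_1,f_2)-T(f_1,bf_2),
\end{aligned}
\qquad\Cb(T)=[b_1,[b_2,T]_2]_1 .
\]
Operator norms are taken over bounded compactly supported inputs and may be
infinite. Below, $\cS$ ranges over the finite $\frac12$-sparse subfamilies of
dyadic lattices, $\cS(R)=\{Q\in\cS:Q\subset R\}$, and $0/0=0$.

We begin with the result at the exponents considered in \cite{Wu}.

\begin{cor}[The exact joint oscillation condition]\label{cor:main}
There is $n=n(d)$ with the following property. Let
$b_1,b_2\in L^2_\loc(\R^d)$ be complex-valued, put
$V_i(Q)=\av{|b_i-\av{b_i}_Q|^2}_Q$, and define
\[
J(b_1,b_2)^2=\sup_{\cS}\sup_{R\in\cS}\frac1{|R|V_1(R)}
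\sum_{Q\in\cS(R)}V_1(Q)\sum_{P\in\cS(Q)}V_1(P)V_2(P)|P|.
\]
Then
\[
\max_{Y\in\cY_n}\|\Cb(T_Y)\|_{L^2\times L^2\to L^1}
\simeq_d J(b_1,b_2)+J(b_2,b_1).
\]
When the right-hand side is finite, $\Cb(T)$ maps $L^2\times L^2$ to $L^1$ for
every bilinear Calder\'on--Zygmund operator $T$.
\end{cor}

Thus the exact condition uses the same local quantities as $S_{2,2}$, and
$S_{2,2}$ is what remains of it when $\cS$ is a single cube.

The principle behind the corollary does not involve commutators. Let
\[
\cM(g_1,g_2)(x)=\sup_{Q\ni x}\av{|g_1|}_Q\av{|g_2|}_Q,\qquad
M^\#_\delta F(x)=\sup_{Q\ni x}\inf_{c\in\mathbb C}\av{|F-c|}_{\delta,Q}.
\]

\begin{thm}[Reverse sharp maximal estimate]\label{thm:pointwise}
For $0<\delta<1/2$ there is $n=n(d,\delta)$ such that, for all nonnegative
$g_1,g_2\in L^\infty_c(\R^d)$ and all $x$,
\[
\cM(g_1,g_2)(x)\simeq_{d,\delta}
\max_{Y\in\cY_n}M^\#_\delta\bigl(T_Y(g_1,g_2)\bigr)(x)+M_\delta(g_1g_2)(x).
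\]
\end{thm}

The inequality $\gtrsim$ is known \cite{LOPTT}. The converse gives the
following weighted theorem.

\begin{thm}[Arbitrary input weights]\label{thm:weights}
Let $0<p<\infty$ and $w\in A_\infty$. There is $n=n(d,p,w)$ such that
\begin{equation}\label{eq:reverseCF}
\|\cM(g_1,g_2)\|_{L^p(w)}\simeq
\max_{Y\in\cY_n}\|T_Y(g_1,g_2)\|_{L^p(w)}+\|g_1g_2\|_{L^p(w)}
\end{equation}
for all nonnegative $g_1,g_2\in L^\infty_c$. Moreover, for $1\le p_1,p_2<\infty$
and arbitrary weights $v_1,v_2$,
\begin{equation}\label{eq:twoweight}
\max_{Y\in\cY_n}\|T_Y\|_{L^{p_1}(v_1)\times L^{p_2}(v_2)\to L^p(w)}
\simeq\|\cM\|_{L^{p_1}(v_1)\times L^{p_2}(v_2)\to L^p(w)} .
\end{equation}
The implied constants depend only on $d$, $p$, and $w$.
\end{thm}

For $p=1$ and $w=1$, the left side of \eqref{eq:reverseCF} is comparable to
$\sup_\cS\sum_{Q\in\cS}|Q|\av{g_1}_Q\av{g_2}_Q$. In this sense
\eqref{eq:reverseCF} reverses sparse domination.

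To state the general commutator theorem, let
\begin{equation}\label{eq:exponents}
1<p_1,p_2<\infty,\qquad \frac1p=\frac1{p_1}+\frac1{p_2}\ge1,
\qquad b_i\in L^{p_i'}_\loc(\R^d).
\end{equation}
Write $b^Q=b-\av{b}_Q$ and
\[
V_i(Q)=\av{|b_i^Q|^{p_i'}}_Q,\qquad \lambda_Q=|Q|V_1(Q)^pV_2(Q)^p .
\]
For $\{i,j\}=\{1,2\}$, define
\[
J_i=\sup_\cS\sup_{R\in\cS}\Biggl[\frac1{|R|V_i(R)}\sum_{Q\in\cS(R)}\lambda_Q
\biggl(\frac1{|Q|V_j(Q)}\sum_{P\in\cS(Q)}\lambda_P\biggr)^{p_i/p_j}\Biggr]^{1/p_i},
\]
and let
\[
\Mb(f_1,f_2)(x)=\sup_{Q\ni x}\av{|b_1^Qf_1|}_Q\av{|b_2^Qf_2|}_Q .
\]

\begin{thm}[Characterization of the mixed commutators]\label{thm:main}
Assume \eqref{eq:exponents}, and let $\|\cdot\|$ be the norm from
$L^{p_1}\times L^{p_2}$ to $L^p$. There is $n=n(d,p_1,p_2)$ such that
\[
\max_{Y\in\cY_n}\|\Cb(T_Y)\|\simeq\|\Mb\|\simeq J_1+J_2,
\]
with constants depending only on $d,p_1,p_2$. For every bilinear
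Calder\'on--Zygmund operator $T$, one has $\|\Cb(T)\|\lesssim_T J_1+J_2$.
\end{thm}

Corollary~\ref{cor:main} is the case $p_1=p_2=2$. Note also that the kernels
with bounded commutator form a linear space. Hence, for fixed symbols and
almost every $\Omega$ in the span of $\cY_n$, the single commutator
$\Cb(T_\Omega)$ is bounded if and only if $J_1+J_2<\infty$.

\begin{rem}
The quantity $J$ is not controlled by $S_{2,2}$. On the line, take
$b_1=2^{N/2}\one_{[0,2^{-N})}$ and $b_2=|x|^{1/2}$. Then $V_1(I)\le1/|I|$ and
$V_2(I)\le|I|$, so $S_{2,2}\le1$. The intervals $[0,2^{-k})$, $0\le k<N$, give
$J(b_1,b_2)^2\gtrsim N$.
\end{rem}

We do not treat $p>1$ or two commutations in the same position, and the order
$n$ is not explicit. We also make no sufficiency claim for merely bounded
$\Omega$. Our upper bound uses $L^1$ averages, and the corresponding endpoint
estimate fails for rough bilinear kernels by a theorem of Honz\'ik \cite{Hon}.

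Section~\ref{sec:prelim} fixes notation and lists the known results that we
use. Section~\ref{sec:reverse} proves a localized lower bound for the Riesz
transforms and deduces Theorems~\ref{thm:pointwise} and~\ref{thm:weights}.
Section~\ref{sec:comm} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and sparse families}

Cubes have sides parallel to the axes, and $\ell(Q)$ is the side length. For
$0<r<\infty$, let $\av{|f|}_{r,Q}=\av{|f|^r}_Q^{1/r}$ and
$M_rf(x)=\sup_{Q\ni x}\av{|f|}_{r,Q}$, with $M=M_1$. The operator $M_r$ is
bounded on $L^q(w)$ when $q>r$ and $w\in A_{q/r}$. We use Kolmogorov's
inequality without further comment. For a kernel $\psi$, put
$\psi_j(x)=2^{jd}\psi(2^jx)$.

A family of cubes is $\eta$-sparse if its members $Q$ contain pairwise disjoint
sets of measure at least $\eta|Q|$. Every cube lies in a cube of comparable
size from one of finitely many dyadic lattices. In maximal functions we take
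cubes to be open. Any supremum $\sup_Qv_Q\one_Q$ is then a countable supremum,
so its norm can be estimated through finite subfamilies.

\begin{lem}\label{lem:select}
Let $\cA$ be a finite family of cubes, $v_Q\ge0$, $0<q<\infty$, and
$v=\sup_{Q\in\cA}v_Q\one_Q$.
\begin{enumerate}
\item[(i)] If $\cA$ is $\eta$-sparse, then $\sum_{\cA}v_Q^q|Q|\le\eta^{-1}\|v\|_q^q$.
\item[(ii)] If $E_Q\subset CQ$ and $|E_Q|\ge|Q|/2$, then
$\|v\|_q\lesssim_{C,q}\|\sup_{\cA}v_Q\one_{E_Q}\|_q$.
\item[(iii)] Some $\frac12$-sparse $\cA'\subset\cA$ satisfies
$\|v\|_q^q\lesssim\sum_{\cA'}v_Q^q|Q|$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is immediate. Part (ii) follows from
$v\lesssim M_{q/2}(\sup v_Q\one_{E_Q})$. For (iii), use the selection of
C\'ordoba and Fefferman \cite{CF}. List the cubes by decreasing $v_Q$, and
select $Q$ if at least half of it lies outside the cubes selected earlier. The
selected family $\cA'$ is $\frac12$-sparse, and $\sup_{\cA'}v_P\one_P\ge v_Q$ on
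half of each $Q\in\cA$. Now apply (ii).
\end{proof}

Let $\cS$ be a finite dyadic family, and let $\sigma$ be a measure on the set
$\cS$ with point masses $m_P$. We write
\[
\sigma(Q)=\sum_{P\in\cS(Q)}m_P,\qquad
\av{\alpha}^\sigma_Q=\frac1{\sigma(Q)}\sum_{P\in\cS(Q)}\alpha_Pm_P .
\]

\begin{lem}\label{lem:testing}
Let $\sigma_1,\sigma_2$ be two such measures, and let $1<r_1,r_2<\infty$ be
conjugate exponents. Let $\mu_Q\ge0$ vanish whenever
$\sigma_1(Q)\sigma_2(Q)=0$. The best constant in
\[
\sum_{Q\in\cS}\mu_Q\av{\alpha_1}_Q^{\sigma_1}\av{\alpha_2}_Q^{\sigma_2}
\le C\|\alpha_1\|_{L^{r_1}(\sigma_1)}\|\alpha_2\|_{L^{r_2}(\sigma_2)},
\qquad\alpha_i\ge0,
\]
is comparable, with constants depending only on $r_1$, to
\[
\max_{\{i,j\}=\{1,2\}}\max_{R\in\cS}\Biggl[\frac1{\sigma_i(R)}\sum_{Q\in\cS(R)}\mu_Q
\biggl(\frac1{\sigma_j(Q)}\sum_{P\in\cS(Q)}\mu_P\biggr)^{r_i-1}\Biggr]^{1/r_i}.
\]
\end{lem}

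This is the testing theorem of Lacey, Sawyer, and Uriarte-Tuero \cite{LSU},
with the testing norms evaluated by the formula of Cascante, Ortega, and
Verbitsky \cite{COV}. Those results concern measures on Euclidean space. To
apply them, realize the finite tree $\cS$ by dyadic intervals so that each
interval has a part not covered by its descendants, and place the masses there.

\subsection{Calder\'on--Zygmund estimates}

Let $T$ be a bilinear Calder\'on--Zygmund operator in the sense of \cite{GT}.
It maps $L^{p_1}\times L^{p_2}$ to $L^p$ for $1<p_i<\infty$, and
$L^1\times L^1$ to $L^{1/2,\infty}$ \cite{GT,KS}. In particular,
$\Cb(T)(f_1,f_2)$ is defined almost everywhere for $b_i\in L^1_\loc$ and
$f_i\in L^\infty_c$.

For $f_i\in L^\infty_c$, $0<\delta<1/2$, $0<q<\infty$, and $w\in A_\infty$,
\begin{equation}\label{eq:LOPTT}
M^\#_\delta(T(f_1,f_2))\lesssim\cM(f_1,f_2),\qquad
\|T(f_1,f_2)\|_{L^q(w)}\lesssim\|\cM(f_1,f_2)\|_{L^q(w)};
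\end{equation}
see \cite[Theorem~3.2 and its proof, and Corollary~3.8]{LOPTT}.

Put $\Gamma_{i,Q}=|b_i^Q|\av{|f_i|}_Q+\av{|b_i^Qf_i|}_Q$. By
\cite[Proposition~2.1]{KO}, almost everywhere,
\begin{align}
|\Cb(T)(f_1,f_2)|&\lesssim\sum_Q\Gamma_{1,Q}\Gamma_{2,Q}\one_Q,\label{eq:KO2}\\
|[b_2,T]_2(f_1,f_2)|&\lesssim\sum_Q\av{|f_1|}_Q\Gamma_{2,Q}\one_Q.\label{eq:KO1}
\end{align}
Each sum runs over $3^d$ sparse families, which depend on the functions and
have a dimensional sparsity constant.

For $m\in C^\infty(S^{2d-1})$, extended homogeneously of degree zero, let $B_m$
be the bilinear multiplier operator with symbol $m(\xi,\eta)$. It is a constant
multiple of the product $f_1f_2$ plus an operator $T_\Omega$. If $m$ is a
spherical harmonic of positive degree, then $B_m$ is a nonzero multiple of
$T_m$ \cite[Chapter~III]{Ste}. We fix $K=K(d)$ so large that
$\|m\|_{C^K}$ controls the $L^1\times L^1\to L^{1/2,\infty}$ norm of $B_m$ and
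the $C^{2d+1}$ norm of its angular kernel.

\subsection{Oscillation against \texorpdfstring{$A_1$}{A1} majorants}\label{sec:majorants}

Given $p_1,p_2$, fix $1<r_0<\min\{p_1,p_2\}$. A \emph{majorant} is a function
$f=M_{r_0}f_0$ with $0\ne f_0\in L^\infty_c$. It is positive and bounded, tends
to zero at infinity, dominates $|f_0|$, and satisfies
$\|f\|_{p_i}\lesssim\|f_0\|_{p_i}$. By \cite{CR}, $Mf\lesssim f$ almost
everywhere. For a symbol $b$ and a majorant $f$, put
\[
s_Q=\av{|b^Q|}_Q,\qquad A_Q=\av{|b^Q|f}_Q .
\]
For $Q\subset R$, $c\in\mathbb C$, and $k\ge0$, we have
\begin{gather}
s_Q\av f_Q\lesssim A_Q,\qquad \av f_R\lesssim\av f_Q,\qquad
A_Q\lesssim\av{|b-c|f}_Q,\qquad A_Q\lesssim\frac{|R|}{|Q|}A_R,\label{eq:A1}\\
\av{|b^Q|f}_{2^kQ}\lesssim\sum_{l=0}^kA_{2^lQ}.\label{eq:tail}
\end{gather}
The first two estimates follow from $\av f_R\lesssim\operatorname{ess\,inf}_Rf$.
The third follows in the same way from $|b^Q|\le|b-c|+\av{|b-c|}_Q$, and it
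implies the fourth. For \eqref{eq:tail}, use
$|\av b_Q-\av b_{2^kQ}|\lesssim\sum_{l\le k}s_{2^lQ}$ and the first two estimates.

\section{A reverse sparse domination principle}\label{sec:reverse}

We show that the Riesz transforms and the product of two functions cannot all
be small in measure unless one of the functions has small local averages.
Smallness in measure is first converted into smallness of two paraproduct
square functions. These then prevent the averages of either input from
decaying as the scale decreases.

Fix $0<\delta<1/2$. Let $Q_k=2^k[-\frac12,\frac12]^d$, and define
\[
[F]=\sup_{k\ge0}2^{-(2d+1)k}\av{|F|}_{\delta,Q_k},\qquad
[F]_*=\inf_\pi[F-\pi],
\]
where $\pi$ ranges over polynomials of degree at most $2d$. The $\delta$-th
powers of both quantities are subadditive. Fix also
$\phi_0\in C_c^\infty(3Q_0)$ with $\one_{Q_0}\le\phi_0\le1$.

\begin{prop}[Localized lower bound]\label{prop:local}
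For every $C_0\ge1$ there are $n$ and $c_0>0$, depending only on
$d,\delta,C_0$, with the following property. If $g_1,g_2\in L^1(\R^d)$ are
compactly supported and
\begin{equation}\label{eq:hyp}
\av{|g_i|}_{Q_k}\le C_02^{kd}\quad(k\ge0),\qquad
\Bigl|\int\phi_0g_i\Bigr|\ge1,\qquad i=1,2,
\end{equation}
then
\[
\max_{Y\in\cY_n}[T_Y(g_1,g_2)]_*+[g_1g_2]\ge c_0 .
\]
\end{prop}

\subsection{Two local estimates}

\begin{lem}\label{lem:apriori}
Under \eqref{eq:hyp}, $[B_m(g_1,g_2)]_*\lesssim C_0^2\|m\|_{C^K}$.
\end{lem}

\begin{proof}
Normalize $C_0^2\|m\|_{C^K}=1$ and put $H_l=B_m(g_1\one_{Q_l},g_2\one_{Q_l})$.
For $l\ge3$, the difference $F_l=H_l-H_{l-1}$ is given on $Q_{l-2}$ by
integrating the kernel over $Q_l^2\setminus Q_{l-1}^2$. Thus
\[
|\partial^\alpha F_l|\lesssim2^{l(2d-|\alpha|)}\quad\text{on }Q_{l-2},
\qquad|\alpha|\le2d+1 .
\]
Let $\pi_l$ be the Taylor polynomial of $F_l$ at $0$ of degree $2d$, and let
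$\pi=\sum_{l\ge3}\pi_l$, which is a finite sum. On $Q_k$,
\[
B_m(g_1,g_2)-\pi=H_{k+2}-\sum_{3\le l\le k+2}\pi_l+\sum_{l>k+2}(F_l-\pi_l).
\]
The weak-type bound gives $\av{|H_{k+2}|}_{\delta,Q_k}\lesssim2^{2dk}$. The first
sum is $O((k+1)2^{2dk})$. The second is
$O(\sum_{l>k}2^{-l}2^{(2d+1)k})=O(2^{2dk})$.
\end{proof}

Fix a Schwartz function $\Psi$ whose Fourier transform is supported in
$\{1/8\le|\zeta|\le8\}$ and equals $1$ on $\{1/4\le|\zeta|\le4\}$. Put
\[
\Psi^*_{j,a}F(x)=\sup_y|\Psi_j*F(y)|(1+2^j|x-y|)^{-a}.
\]
The next lemma localizes the classical fact that the $H^\delta$ and $L^\delta$
quasi-norms agree on functions with spectrum in a cone; compare \cite{FS,Car}.

\begin{lem}\label{lem:cone}
There is $a=a(d,\delta)$ such that, if $F\in L^2$ and $\widehat F$ is supported
in a rotation $\Gamma$ of $[0,\infty)^d$, then
\[
\Bigl\|\Bigl(\sum_{j\ge0}(\Psi^*_{j,a}F)^2\Bigr)^{1/2}\Bigr\|_{L^\delta(Q_0)}
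\lesssim[F]_* .
\]
\end{lem}

\begin{proof}
We first show that $\|G\|_{H^\delta}\lesssim\|G\|_\delta$ for $G\in L^2$ with
spectrum in $\Gamma$. For this we may assume $\Gamma=[0,\infty)^d$. Then $G$
extends holomorphically to a product of half-planes, and $|G|^{\delta/2}$ is
dominated there by the product Poisson integral of its boundary values. Let
$e=(1,\dots,1)$, and let $\mathsf M$ be the composition of the $d$
one-dimensional maximal operators. It follows that
\[
|G(x-y+ite)|\lesssim(1+|y|/t)^{4d/\delta}G^\star(x),\qquad
G^\star=(\mathsf M|G|^{\delta/2})^{2/\delta}.
\]
Take $\widehat\varphi\in C_c^\infty$ with $\widehat\varphi(0)=1$. The convolution
of $G$ with the $t$-dilate of $\varphi$ equals the convolution of
$G(\cdot+ite)$ with the $t$-dilate of the Schwartz function whose Fourier
transform is $\widehat\varphi(\zeta)e^{2\pi\zeta\cdot e}$. So the radial maximal
function of $G$ is $\lesssim G^\star$. The $L^2$ bound for $\mathsf M$ gives
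$\|G^\star\|_\delta\lesssim\|G\|_\delta$, as claimed.

Let $\widehat\Theta\in C_c^\infty(\R^d\setminus\{0\})$ equal $1$ on
$\{1/16\le|\zeta|\le16\}$, and let $a_0>d/\delta$. The Littlewood--Paley
characterization of $H^\delta$ and Peetre's maximal inequality \cite{Pee,Tri}
now give
\begin{equation}\label{eq:peetre}
\Bigl\|\Bigl(\sum_j(\Theta^*_{j,a_0}G)^2\Bigr)^{1/2}\Bigr\|_\delta\lesssim\|G\|_\delta .
\end{equation}

To localize, choose a small $c=c(d)<1/64$ and a Schwartz function $h$ with
spectrum in $\Gamma\cap B(0,c)$ and $|h|\ge1$ on $Q_0$. Choose
$\widehat\rho\in C_c^\infty(B(0,2c))$ equal to $1$ on $B(0,c)$. The sampling
formula gives
\[
h(x)=\sum_{u\in\Z^d}\rho(x-z-u)h(z+u),\qquad x,z\in\R^d.
\]
For a polynomial $\pi$, put $G_u=h(\cdot+u)(F-\pi)$. This function is in $L^2$
and has spectrum in $\Gamma$. It satisfies
$\|G_u\|_\delta\lesssim(1+|u|)^{L_0}[F-\pi]$ for some $L_0=L_0(d,\delta)$. Since
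$\Psi_j*\pi=0$,
\[
h(x)\,\Psi_j*F(y)=\sum_u\int\Psi_j(y-z)\rho(x-z-u)G_u(z)\,dz .
\]
For $j\ge0$, the factor multiplying $G_u$ has spectrum in
$\{2^{j-4}\le|\zeta|\le2^{j+4}\}$. We may therefore replace $G_u$ by
$\Theta_j*G_u$. For any $L_1$,
\[
|\rho(x-z-u)|\lesssim(1+|u|)^{-L_1}(1+2^j|x-z|)^{L_1}.
\]
With $a=a_0+L_1$, we obtain
\[
\Psi^*_{j,a}F(x)\lesssim\sum_u(1+|u|)^{-L_1}\Theta^*_{j,a_0}G_u(x),\qquad x\in Q_0.
\]
Take $L_1>L_0+d/\delta$, apply \eqref{eq:peetre} to each $G_u$, and sum the
$\delta$-th powers.
\end{proof}

\subsection{Proof of the localized lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
By the weak-type bound, the quantities in the conclusion are continuous under
$L^1$ approximation of $g_1,g_2$. After enlarging $C_0$, we may therefore assume
$g_i\in C_c^\infty$. Put
\[
X=\sup\{[B_m(g_1,g_2)]_*:m\in C^\infty(S^{2d-1}),\ \|m\|_{C^{K+1}}\le1\}.
\]
We first show that $X+[g_1g_2]$ is bounded below.

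Let $\widehat\Phi$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$
for $|\xi|\ge2$. Choose $\vartheta\in C_c^\infty(B(0,1))$ with mean zero and
$\widehat\vartheta\ne0$ on $\{1/2\le|\xi|\le2\}$. The Laplacian of a narrow
nonnegative bump will do. Define $\psi$ by
$\widehat\vartheta(\xi)\widehat\psi(\xi)=\widehat\Phi(\xi)-\widehat\Phi(2\xi)$, with
$\widehat\psi$ supported in that annulus. Then
\[
\Phi_j-\Phi_{j-1}=\vartheta_j*\psi_j.
\]

\smallskip\noindent\emph{Step 1: square functions.}
For $j\ge0$, set
\[
\gamma_j(x)=\sup_{y,y'\in B(x,2^{1-j})}|\Phi_{j-5}*g_1(y')|\,|\psi_j*g_2(y)|.
\]
Define $\gamma_j'$ in the same way with $g_1$ and $g_2$ interchanged, and let
$\mathcal G=(\sum_{j\ge0}\gamma_j^2+\gamma_j'^2)^{1/2}$. We claim that
\begin{equation}\label{eq:square}
\|\mathcal G\|_{L^\delta(Q_0)}\lesssim X .
\end{equation}

For $|\tau|,|\tau'|\le2$, consider the symbol
\[
\Xi(\xi,\eta)=\widehat\Phi(2^5\xi)\widehat\psi(\eta)e^{2\pi i(\tau'\cdot\xi+\tau\cdot\eta)}.
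\]
In the coordinates $\zeta=\xi+\eta$ and $u=\xi/|\zeta|$, it is smooth and
supported in $\{|u|\le1/7,\ 1/4\le|\zeta|\le4\}$. Let
$\omega\in C_c^\infty((-\frac12,\frac12)^d)$ equal $1$ for $|u|\le1/7$. Let
$\{\chi\}$ be a finite smooth partition of unity on $S^{d-1}$, each member
supported in a rotated orthant. A Fourier expansion in $u$ gives
\[
\Xi=\sum_\chi\sum_{\nu\in\Z^d}m_{\chi,\nu}(\xi,\eta)\,\widehat\kappa_\nu(\zeta),\qquad
m_{\chi,\nu}=\chi(\zeta/|\zeta|)\,\omega(u)e^{2\pi i\nu\cdot u}.
\]
The symbols $m_{\chi,\nu}$ are smooth, homogeneous of degree zero, and
independent of $\tau,\tau'$. Their $C^{K+1}$ norms are $O((1+|\nu|)^{K+1})$.
Each $\widehat\kappa_\nu$ is supported in $\{1/4\le|\zeta|\le4\}$. The Schwartz
seminorms of $\kappa_\nu$ decrease rapidly in $\nu$, uniformly in $\tau,\tau'$.

Dilate this identity by $2^j$ and use $\kappa_\nu=\kappa_\nu*\Psi$. For every
$L_2$, we get
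\[
\gamma_j\lesssim\sum_{\chi,\nu}(1+|\nu|)^{-L_2}\,\Psi^*_{j,a}\bigl(B_{m_{\chi,\nu}}(g_1,g_2)\bigr).
\]
Each $B_{m_{\chi,\nu}}(g_1,g_2)$ is in $L^2$ and has spectrum in a rotated
orthant. Lemma~\ref{lem:cone} and symmetry prove \eqref{eq:square}.

\smallskip\noindent\emph{Step 2: the initial scales.}
By \eqref{eq:hyp}, $\int|g_i|(1+|x|)^{-2d-1}\,dx\lesssim C_0$. Since
$\Phi_k*\phi_0\to\phi_0$ in the Schwartz topology, there is $k_0\ge2$, depending
only on $d$ and $C_0$, such that
\[
\Bigl|\int\phi_0\,(\Phi_k*g_i)\Bigr|\ge\frac12,\qquad k\ge k_0 .
\]
Fix $k\ge k_0$. As $g_i$ ranges over all functions satisfying \eqref{eq:hyp},
the functions $\Phi_k*g_i$ extend to a locally bounded family of entire
functions on $\mathbb C^d$. By the last display, no limit of this family is
identically zero. Every limit therefore has a real zero set of measure zero.

By Montel's theorem there is $\theta=\theta(d,C_0)>0$ such that
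\begin{equation}\label{eq:initial}
|\Phi_k*g_i(x)|\ge\theta,\qquad k_0\le k\le k_0+4,\quad i=1,2,
\end{equation}
for all $x$ in a subset of $Q_{-1}$ of measure at least $\frac34|Q_{-1}|$.

\smallskip\noindent\emph{Step 3: propagation to all scales.}
Suppose $X\le\varepsilon$. Let $E=\{x\in Q_0:\mathcal G(x)\le\varepsilon^{1/2}\}$.
Let $Z$ be the set of $x\in Q_{-1}$ such that $E$ covers at least half of
$B(x,2^{-j})$ for every $j\ge k_0$. By \eqref{eq:square} and the maximal
theorem, $|Q_{-1}\setminus Z|\lesssim\varepsilon^{\delta/2}$.

We use a sawtooth region, as in Calder\'on's area theorem
\cite[Chapter~VII]{Ste}. For $j\ge k_0+5$, let $D_j$ be the union of the balls
$B(y',2^{-j})$ with $y'\in Z$ and $|\Phi_{j-5}*g_1(y')|\ge\theta/2$. Put
$u_j=\one_{D_j}\,\psi_j*g_2$.

If $y$ lies in such a ball, then $|u_j(y)|\le2\gamma_j(x)/\theta$ for every
$x\in E\cap B(y',2^{-j})$. Averaging over these $x$ gives
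\[
|u_j(y)|^2\lesssim\theta^{-2}2^{jd}\int_{E\cap B(y,2^{1-j})}\gamma_j^2 .
\]
Consequently,
\[
\sum_j\|u_j\|_2^2\lesssim\theta^{-2}\int_E\mathcal G^2\le\theta^{-2}\varepsilon .
\]

Let $U_2=\sup_l|\sum_{k_0+5\le j\le l}\vartheta_j*u_j|$. Then
$\|U_2\|_2^2\lesssim\sum_j\|u_j\|_2^2$. Indeed, the full sum $U$ obeys this bound
by Plancherel's theorem, because
$|\widehat\vartheta(\xi)|\lesssim\min\{|\xi|,|\xi|^{-1}\}$. The $l$-th partial sum differs from $\Phi_l*U$ by a function of
$L^2$ norm $\lesssim\sum_j2^{-|j-l|}\|u_j\|_2$. These norms are square summable
in $l$, and $|\Phi_l*U|\lesssim MU$.

Define $U_1$ symmetrically. If $\varepsilon=\varepsilon(d,\delta,C_0)$ is small
enough, there is a set $Z'\subset Z$ with $|Z'|\ge|Q_{-1}|/2$ on which
\eqref{eq:initial} holds and $U_1,U_2\le\theta/2$. We claim that
\begin{equation}\label{eq:persist}
|\Phi_l*g_i(x)|\ge\theta/2,\qquad x\in Z',\quad l\ge k_0,\quad i=1,2.
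\end{equation}
For $l\le k_0+4$ this follows from \eqref{eq:initial}. Let $l\ge k_0+5$, and
assume the claim for all smaller indices. Then $B(x,2^{-j})\subset D_j$ for
$k_0+5\le j\le l$. Since $\vartheta_j$ is supported in $B(0,2^{-j})$,
\[
\Phi_l*g_2(x)-\Phi_{k_0+4}*g_2(x)=\sum_{j=k_0+5}^l\vartheta_j*u_j(x).
\]
Hence $|\Phi_l*g_2(x)|\ge\theta-U_2(x)\ge\theta/2$. The same argument applies to
$g_1$, which proves \eqref{eq:persist}.

Letting $l\to\infty$ gives $|g_1g_2|\ge\theta^2/4$ on $Z'$. We have shown that
either $X>\varepsilon$ or $[g_1g_2]\gtrsim\theta^2$.

\smallskip\noindent\emph{Step 4: reduction to finitely many Riesz transforms.}
The unit ball of $C^{K+1}(S^{2d-1})$ is precompact in $C^K$, and polynomials are
dense in $C^K$. So for each $t>0$ this ball has a finite $t$-net in $C^K$
consisting of polynomials. Let $n$ be their largest degree. For each member $m$
of the net, $B_m$ is a linear combination of the product and the operators
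$T_Y$, $Y\in\cY_n$. Lemma~\ref{lem:apriori} gives
\[
X\le C_t\Bigl(\max_{Y\in\cY_n}[T_Y(g_1,g_2)]_*+[g_1g_2]\Bigr)+CtC_0^2 .
\]
Choose $t$ so that the last term is at most $\varepsilon/2$. Each alternative in
Step~3 then gives the conclusion.
\end{proof}

\subsection{Pointwise and weighted consequences}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
The inequality $\gtrsim$ follows from \eqref{eq:LOPTT} and H\"older's inequality.
For the converse, assume $\cM(g_1,g_2)(x)>0$. Choose $Q\ni x$ with
$\av{g_1}_Q\av{g_2}_Q\ge\frac12\cM(g_1,g_2)(x)$. By translation, dilation, and
normalization, we may assume $Q=Q_0$ and $\av{g_i}_{Q_0}=1$.

Then $\av{g_1}_{Q_k}\av{g_2}_{Q_k}\le2$, and each factor is at least $2^{-kd}$.
So \eqref{eq:hyp} holds with $C_0=2$. Comparing nearly optimal constants on
consecutive cubes $Q_k$ shows that $[F]_*\lesssim M^\#_\delta F(x)$ for any $F$.
Also $[g_1g_2]\le M_\delta(g_1g_2)(x)$. Now apply Proposition~\ref{prop:local}.
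\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Choose $\delta<\min\{p,1/2\}$ with $w\in A_{p/\delta}$. Since
$M^\#_\delta\le M_\delta$, Theorem~\ref{thm:pointwise} gives $\lesssim$ in
\eqref{eq:reverseCF}. The opposite inequality follows from \eqref{eq:LOPTT} and
$g_1g_2\le\cM(g_1,g_2)$.

For \eqref{eq:twoweight}, it remains to bound the product by the Riesz
transforms. Let $m=\xi_1/|(\xi,\eta)|$. As $t\to\infty$,
\[
e^{-2\pi itx_1}B_m(e^{2\pi itx_1}f_1,f_2)\longrightarrow f_1f_2 .
\]
The convergence is uniform for Schwartz inputs. By the weak-type bound, it holds
in measure for $f_i\in L^\infty_c$. Modulation preserves weighted norms, so
Fatou's lemma bounds the norm of the product by that of $B_m$.
\end{proof}

\section{Joint oscillation conditions for bilinear commutators}\label{sec:comm}

Throughout this section we assume \eqref{eq:exponents}. Constants may depend on
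$d,p_1,p_2$, and $S=S_{p_1',p_2'}(b_1,b_2)$. Since $p\le1$,
\begin{equation}\label{eq:holder}
\frac1{p_1'}+\frac1{p_2'}\le\frac1p .
\end{equation}
For majorants $f_1,f_2$, we write $s_{i,Q}$ and $A_{i,Q}$ for the quantities of
Section~\ref{sec:majorants} associated with $b_i$ and $f_i$.

\subsection{Necessary conditions}

Put $N=\max_{Y\in\cY_n}\|\Cb(T_Y)\|$, where $n$ will be enlarged finitely many
times, and assume $N<\infty$. Our goal is $\|\Mb\|\lesssim N$.

To use Proposition~\ref{prop:local}, we need one input whose product with $b^Q$
has little cancellation on many cubes $Q$ at once. We build it from mean-zero
pieces, which do not see the centering constant. The construction is a dual
form of the sparse bound for $|b-\av b_Q|$ in \cite{LOR}.

Fix a large dimensional constant $L$, and put $Q^*=4LQ$. We say that $\phi$ is
\emph{adapted} to $Q$ if
\[
L^{-1}\one_Q\le\phi\le L\one_{LQ},\qquad|\nabla\phi|\le L/\ell(Q).
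\]

\begin{lem}\label{lem:align}
Given $D\ge1$, there are $c,\Lambda_0>0$ with the following property. Let
$b\in L^1_\loc$, let $f$ be a majorant, and let $\cA$ be a finite family of cubes
satisfying
\[
A_{Q^*}\le DA_Q,\qquad A_Q\ge\Lambda_0s_{Q^*}\av f_Q .
\]
Then there is $\tilde f\in L^\infty_c$ with $|\tilde f|\lesssim f$ such that
\[
\Re\int\phi\,b^Q\tilde f\ge c|Q|A_Q
\]
for every $Q\in\cA$ and every $\phi$ adapted to $Q$.
\end{lem}

\begin{proof}
Let $\mathcal P_k$ be the family of maximal dyadic cubes $P$ with
$\av f_P>2^k$. For $P\in\mathcal P_k$, we have $\av f_P\le2^{k+d}$ and
$f\gtrsim2^k$ on $P$. Outside these cubes, $f\le2^k$ almost everywhere. Their
union is bounded, and it is empty for large $k$.

Choose $k_0$ with $2^{k_0}\le\av f_Q$ for all $Q\in\cA$. Choose unimodular
functions $\theta_P$ with $\theta_Pb^P=|b^P|$, and set
\[
e_P=(\theta_P-\av{\theta_P}_P)\one_P,\qquad
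\tilde f=\sum_{k\ge k_0}2^k\sum_{P\in\mathcal P_k}e_P .
\]
Then $\tilde f\in L^\infty_c$ and $|\tilde f|\le4Mf\lesssim f$. For every constant
$c'$,
\begin{equation}\label{eq:atom}
\int(b-c')e_P=\int_P|b^P|.
\end{equation}

Fix $Q\in\cA$ and a small $\varepsilon>0$. Cover $LQ$ by dyadic cubes
$R\subset Q^*$ of equal side length comparable to $\varepsilon\ell(Q)$. Let $k_R$
be the least $k\ge k_0$ such that $R$ is not contained in a cube of
$\mathcal P_k$. Then
\[
2^{k_R}\lesssim\max\{2^{k_0},\av f_R\}\le C_\varepsilon\av f_Q .
\]
Put
\[
\Sigma_R=\sum_{k\ge k_R}2^k\sum_{P\in\mathcal P_k,\ P\subset R}\int_P|b^P|.
\]
The levels $k<k_R$ contribute $O(2^{k_R})$ to $\tilde f$ on $R$. So
\eqref{eq:atom} gives
\begin{equation}\label{eq:signed}
\int_Rb^Q\tilde f=\Sigma_R+O\Bigl(2^{k_R}\int_R|b^Q|\Bigr).
\end{equation}

On the other hand, for $P\in\mathcal P_k$,
\[
\int_P|b-c'|f\le\int_P|b^P|f+2^{k+d}\int_P|b-c'|.
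\]
Apply this with $c'=\av b_Q$ to the cubes of $\mathcal P_{k_R}$ in $R$, and use
$f\le2^{k_R}$ on the rest of $R$. Repeat the argument inside each such cube $P$,
with $c'=\av b_P$ and the next level. After finitely many steps, we obtain
\begin{equation}\label{eq:unsigned}
\int_R|b^Q|f\lesssim2^{k_R}\int_R|b^Q|+\Sigma_R .
\end{equation}

On each $R$, replace $\phi$ by $\inf_R\phi$, with an error $O(\varepsilon)$. This
infimum is nonnegative, and it is at least $1/(2L)$ when $R$ meets $Q$. We also
have $\int_{Q^*}|b^Q|\lesssim|Q|s_{Q^*}$ and, by \eqref{eq:A1},
$\int_{Q^*}|b^Q|f\lesssim|Q|A_{Q^*}$. Summing \eqref{eq:signed} and
\eqref{eq:unsigned} over $R$ gives
\[
\frac1{|Q|}\Re\int\phi\,b^Q\tilde f\ge
c_1A_Q-C\varepsilon A_{Q^*}-C_\varepsilon s_{Q^*}\av f_Q .
\]
Choose $\varepsilon$ in terms of $D$, and then choose $\Lambda_0$.
\end{proof}

We next bound the terms of lower order. For a cube $Q$, let $Q'$ be its
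translate by $C_d\ell(Q)$ in the first coordinate direction, where $C_d$ is a
large dimensional constant. We take $L$ so large that $Q'\subset LQ$.

\begin{lem}\label{lem:S}
We have $S\lesssim N$.
\end{lem}

\begin{proof}
We use Janson's argument \cite{Jan}. For $\Omega(u,v)=u_1/|(u,v)|$, the kernel
$K_\Omega$ is smooth and comparable to $|Q|^{-2}$ on $2Q'\times2Q\times2Q$. On
$Q'\times Q\times Q$, a Fourier expansion therefore gives
\[
1/K_\Omega=|Q|^2\sum_\nu c_\nu u_\nu(x)v_\nu(y)w_\nu(z),
\]
with unimodular factors and $\sum|c_\nu|^p\lesssim1$. Let $h_1,h_2$ be bounded,
supported in $Q$, and of mean zero. For almost every $x\in Q'$,
\[
\av{b_1h_1}_Q\av{b_2h_2}_Q=\sum_\nu c_\nu u_\nu(x)\,
\Cb(T_\Omega)(v_\nu h_1,w_\nu h_2)(x).
\]
Take the $L^p(Q')$ quasi-norm, and then use duality in $h_1$ and $h_2$.
\end{proof}

Fix $1<r<\min\{p_1',p_2'\}$, and put $o_{i,Q}=\av{|b_i^Q|}_{r,Q}$. For majorants
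$f_1,f_2$, define
\[
H_1=\sup_Qo_{2,Q}A_{1,Q}\one_Q,\qquad H_2=\sup_Qo_{1,Q}A_{2,Q}\one_Q .
\]

\begin{prop}\label{prop:H}
For $i=1,2$, we have $\|H_i\|_{p_i}\lesssim N\|f_i\|_{p_i}$.
\end{prop}

\begin{proof}
Take $i=1$ and write $v_Q=o_{2,Q}A_{1,Q}$. By Lemma~\ref{lem:S}, these numbers
are bounded by $S\|f_1\|_\infty<\infty$. Up to a factor $2$, we may thus restrict
the supremum to cubes with $v_Q>0$ and $v_R\le2v_Q$ for all $R\supset Q$. Since
$o_{2,Q}\le2(|R|/|Q|)^{1/r}o_{2,R}$, such cubes satisfy
\begin{equation}\label{eq:growthH}
A_{1,R}\le4(|R|/|Q|)^{1/r}A_{1,Q},\qquad R\supset Q .
\end{equation}

Let $\Lambda\ge\max\{\Lambda_0,1\}$ be a large constant. If
$A_{1,Q}<\Lambda s_{1,Q^*}\av{f_1}_Q$, then $v_Q\lesssim_\Lambda SMf_1$ on $Q$, which
is acceptable. By Lemma~\ref{lem:select}(iii), it remains to prove
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_{Q\in\cA}v_Q^{p_1}|Q|\lesssim N^{p_1}\|f_1\|_{p_1}^{p_1}
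\end{equation}
for a finite $\frac12$-sparse family $\cA$ of the other cubes. Let $\tilde f_1$ be
given by Lemma~\ref{lem:align} for this family.

\smallskip\noindent\emph{A kernel that isolates one scale.}
Let $\omega\ge0$ be smooth and homogeneous of degree zero. We require it to equal
$1$ on $\{|u-v|\le|v|/4,\ v_1\ge|v|/2\}$ and to be supported in
$\{|u-v|\le|v|/2,\ v_1\ge|v|/4\}$. Put $\Omega_0(u,v)=\omega(u,v)-\omega(-u,-v)$.
If $C_d$ and then $L$ are large enough, the function
\[
y\longmapsto|Q|^2K_{\Omega_0}(x,y,z)
\]
is adapted to $Q$ for all $x\in Q'$ and $z\in2Q$.

Let $\Omega$ be an odd polynomial with $|\Omega-\Omega_0|\le t$ on $S^{2d-1}$. For
$Q\in\cA$, $x\in Q'$, and $z\in2Q$, define
\[
W(x,z)=|Q|\int K_\Omega(x,y,z)(b_1(x)-b_1(y))\tilde f_1(y)\,dy .
\]
There is $E_Q\subset Q'$ with $|E_Q|\ge|Q|/2$ on which
$|b_1^Q|\lesssim s_{1,Q^*}$. Hence
\begin{equation}\label{eq:small}
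|b_1^Q(x)|\av{f_1}_Q\lesssim A_{1,Q}/\Lambda,\qquad x\in E_Q .
\end{equation}
Let $c_Q$ be the center of $Q$. For $x\in E_Q$, estimates \eqref{eq:A1},
\eqref{eq:tail}, \eqref{eq:growthH}, and \eqref{eq:small} give
\[
|Q|\int\frac{|b_1(x)-b_1(y)|f_1(y)}{(\ell(Q)+|y-c_Q|)^{2d}}\,dy
\lesssim A_{1,Q}\sum_{k\ge0}2^{-kd}2^{kd/r}\lesssim A_{1,Q}.
\]
So replacing $\Omega$ by $\Omega_0$ changes $W$ by $O(tA_{1,Q})$. For $\Omega_0$,
write $b_1(x)-b_1(y)=b_1^Q(x)-b_1^Q(y)$ and apply \eqref{eq:small} and
Lemma~\ref{lem:align}. This gives
\[
-\Re W(x,z)\ge(c-Ct-C/\Lambda)A_{1,Q}.
\]

Fix $t$ small and $\Lambda$ large, and take $n\ge\deg\Omega$. For $x\in E_Q$ and
$z\in2Q$, we then have
\[
|W(x,z)|\gtrsim A_{1,Q},\qquad
|\partial_z^\alpha W(x,z)|\lesssim_\alpha\ell(Q)^{-|\alpha|}A_{1,Q}.
\]
Consequently, for $z\in Q$,
\[
\frac{A_{1,Q}}{W(x,z)}=\sum_{\nu\in\Z^d}c_{Q,\nu}(x)w_{Q,\nu}(z),\qquad
w_{Q,\nu}(z)=e^{\pi i\nu\cdot z/\ell(Q)},
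\]
where $|c_{Q,\nu}(x)|\lesssim(1+|\nu|)^{-2d-2}$.

\smallskip\noindent\emph{Summation over the cubes.}
Choose bounded functions $h_Q$, supported in $Q$ and of mean zero, with
$\av{|h_Q|}_{r',Q}\le1$ and $|\av{b_2h_Q}_Q|\ge o_{2,Q}/4$. Put
$F_{Q,\nu}=\Cb(T_\Omega)(\tilde f_1,w_{Q,\nu}h_Q)$. For almost every $x\in E_Q$,
\[
F_{Q,\nu}(x)=\frac1{|Q|}\int W(x,z)(b_2(x)-b_2(z))w_{Q,\nu}(z)h_Q(z)\,dz .
\]
Multiplying by $c_{Q,\nu}(x)$ and summing in $\nu$ gives
\[
v_Q\lesssim\sum_\nu(1+|\nu|)^{-2d-2}|F_{Q,\nu}(x)|.
\]

Let $\beta_Q=v_Q^{p_1/p_2}$, so that $(\beta_Qv_Q)^p=\beta_Q^{p_2}=v_Q^{p_1}$. We use
Lemma~\ref{lem:select}(i),(ii), the inequality $(2d+2)p>d$, and Khintchine's
inequality with independent signs $\epsilon_Q$. They give
\begin{align*}
\Sigma&\lesssim\Bigl\|\sup_Q\beta_Qv_Q\one_{E_Q}\Bigr\|_p^p
\lesssim\sup_\nu\mathbb E\Bigl\|\sum_Q\epsilon_Q\beta_QF_{Q,\nu}\Bigr\|_p^p\\
&\lesssim N^p\|f_1\|_{p_1}^p\Bigl\|\sum_Q\beta_Q|h_Q|\Bigr\|_{p_2}^p .
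\end{align*}
Since $r<p_2'$, sparseness gives, for $g\ge0$,
\[
\int g\sum_Q\beta_Q|h_Q|\le\sum_Q\beta_Q|Q|\av g_{r,Q}
\lesssim\Sigma^{1/p_2}\|M_rg\|_{p_2'}\lesssim\Sigma^{1/p_2}\|g\|_{p_2'} .
\]
Thus $\Sigma\lesssim N^p\|f_1\|_{p_1}^p\Sigma^{p/p_2}$. As $\Sigma$ is finite, this
proves \eqref{eq:Sigma}. The case $i=2$ is symmetric.
\end{proof}

\begin{proof}[Proof of $\|\Mb\|\lesssim N$]
It suffices to estimate $\Mb(f_1,f_2)$ for majorants $f_1,f_2$. Now put
$v_Q=A_{1,Q}A_{2,Q}$. These numbers are bounded by
$S\|f_1\|_\infty\|f_2\|_\infty$. We may again consider only cubes with $v_Q>0$ and
$v_R\le2v_Q$ for all $R\supset Q$. By the last inequality in \eqref{eq:A1}, they
satisfy
\begin{equation}\label{eq:growthM}
A_{i,R}\lesssim\frac{|R|}{|Q|}A_{i,Q},\qquad R\supset Q,\quad i=1,2.
\end{equation}
Define
\[
\mathcal L=S\,Mf_1\,Mf_2+H_1\,Mf_2+H_2\,Mf_1 .
\]
By Lemma~\ref{lem:S} and Proposition~\ref{prop:H},
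\begin{equation}\label{eq:L}
\|\mathcal L\|_p\lesssim N\|f_1\|_{p_1}\|f_2\|_{p_2}.
\end{equation}

If $A_{i,Q}<\Lambda_0s_{i,Q^*}\av{f_i}_Q$ for some $i$, then $v_Q\lesssim\mathcal L$ on
$Q$. Let $\cA$ be a finite family of the remaining cubes, and let
$\tilde f_1,\tilde f_2$ be given by Lemma~\ref{lem:align}. All constants below are
independent of $\cA$.

Fix $Q\in\cA$, and rescale $Q$ to $Q_0$. By \eqref{eq:tail}, \eqref{eq:growthM},
and Lemma~\ref{lem:align}, the functions $b_i^Q\tilde f_i/(cA_{i,Q})$ satisfy
\eqref{eq:hyp} with $C_0=C_0(d,p_1,p_2)$. Take $n$ as large as
Proposition~\ref{prop:local} requires for this $C_0$ and $\delta=1/5$. Then
\begin{equation}\label{eq:apply}
v_Q\lesssim\max_{Y\in\cY_n}\sup_{k\ge0}2^{-(2d+1)k}
\bigl\langle|T_Y(b_1^Q\tilde f_1,b_2^Q\tilde f_2)|+|b_1^Qb_2^Q|f_1f_2\bigr\rangle_{1/5,\,2^kQ}.
\end{equation}

Fix $Y$, and put
\[
F=\Cb(T_Y)(\tilde f_1,\tilde f_2),\quad
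G_i=[b_i,T_Y]_i(\tilde f_1,\tilde f_2),\quad G_0=T_Y(\tilde f_1,\tilde f_2).
\]
These functions do not depend on $Q$, and
\[
T_Y(b_1^Q\tilde f_1,b_2^Q\tilde f_2)=F-b_1^QG_2-b_2^QG_1+b_1^Qb_2^QG_0 .
\]
Also $\av{|b_i^Q|}_{2^kQ}\lesssim2^{kd}s_{i,2^kQ}$. By H\"older's inequality, the
term of \eqref{eq:apply} corresponding to $Y$ is therefore bounded, at every
point of $Q$, by a constant times
\[
M_{1/3}F+S\,M_{1/3}(|G_0|+f_1f_2)+\mathcal E_1+\mathcal E_2,
\]
where
\[
\mathcal E_1=\sup_Rs_{2,R}\av{|G_1|}_{1/3,R}\one_R,\qquad
\mathcal E_2=\sup_Rs_{1,R}\av{|G_2|}_{1/3,R}\one_R .
\]
Since $p>1/3$, the first two terms have $L^p$ quasi-norm
$\lesssim N\|f_1\|_{p_1}\|f_2\|_{p_2}$. By \eqref{eq:L} and symmetry, it remains to
prove $\|\mathcal E_2\|_p\lesssim\|\mathcal L\|_p$.

By \eqref{eq:KO1}, $|G_2|\lesssim\sum_Pu_P$, where $P$ runs over boundedly many
sparse families and
\[
u_P=\av{f_1}_P\bigl(|b_2^P|\av{f_2}_P+A_{2,P}\bigr)\one_P .
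\]
Fix a cube $R$ and a point $x\in R$. Only cubes $P$ that meet $R$ matter.

If $\ell(P)\le\ell(R)$, then $P\subset3R$. By \eqref{eq:A1},
\[
\av{u_P}_P\lesssim\av{f_1}_PA_{2,P}\lesssim\av{f_1}_P\av{|b_2^{3R}|f_2}_P .
\]
Sparseness and the Cauchy--Schwarz and Kolmogorov inequalities give
\begin{align*}
\int_R\Bigl(\sum_{\ell(P)\le\ell(R)}u_P\Bigr)^{1/3}
&\lesssim\int_{3R}\bigl(M(f_1\one_{3R})\,M(b_2^{3R}f_2\one_{3R})\bigr)^{1/3}\\
&\lesssim|R|\bigl(\av{f_1}_{3R}A_{2,3R}\bigr)^{1/3}.
\end{align*}
These cubes contribute $\lesssim Mf_1(x)H_2(x)\le\mathcal L(x)$ to $\mathcal E_2(x)$.

If $\ell(P)>\ell(R)$, then $R\subset3P$, and so
$s_{1,R}\le2M(b_1^{3P}\one_{3P})(x)$. Bounding the $L^{1/3}$ average by the $L^1$
average, we see that these cubes contribute $\lesssim\sum_PU_P(x)$, where
\[
U_P=\one_{3P}\,M(b_1^{3P}\one_{3P})\,\av{f_1}_P
\bigl(M(b_2^P\one_P)\av{f_2}_P+A_{2,P}\bigr).
\]
By \eqref{eq:holder} and the maximal theorem in $L^{p_1'}$, $L^{p_2'}$, and $L^r$,
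\[
\int U_P^p\lesssim|P|\av{f_1}_P^p\bigl(S\av{f_2}_P+o_{1,3P}A_{2,3P}\bigr)^p
\lesssim|P|\operatorname*{ess\,inf}_P\mathcal L^p .
\]
Since $p\le1$, sparseness gives $\|\sum_PU_P\|_p^p\lesssim\|\mathcal L\|_p^p$. This
completes the proof.
\end{proof}

\subsection{Sufficient conditions}

Two estimates remain in the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:upper}
For every bilinear Calder\'on--Zygmund operator $T$, we have
$\|\Cb(T)\|\lesssim_T\|\Mb\|$.
\end{prop}

\begin{proof}
Testing $\Mb$ on $|b_i^Q|^{p_i'-1}\one_Q$ gives $S\le\|\Mb\|$. On the right side of
\eqref{eq:KO2}, replace the inputs by their majorants $f_1,f_2$. By
\eqref{eq:A1}, \eqref{eq:holder}, and $p\le1$,
\[
\int_Q(\Gamma_{1,Q}\Gamma_{2,Q})^p\lesssim
|Q|(A_{1,Q}A_{2,Q})^p+|Q|\bigl(S\av{f_1}_Q\av{f_2}_Q\bigr)^p .
\]
Sum over the sparse families and apply Lemma~\ref{lem:select}(i).
\end{proof}

\begin{prop}\label{prop:testing}
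We have $\|\Mb\|\simeq J_1+J_2$.
\end{prop}

\begin{proof}
For a finite $\frac12$-sparse dyadic family $\cS$, let $C_\cS$ be the best constant
in
\[
\sum_{Q\in\cS}|Q|\av{|b_1^Qf_1|}_Q^p\av{|b_2^Qf_2|}_Q^p
\le C_\cS\|f_1\|_{p_1}^p\|f_2\|_{p_2}^p .
\]
Lemma~\ref{lem:select}(i) gives $C_\cS\le2\|\Mb\|^p$. Conversely, pass to
majorants, move to dyadic cubes by \eqref{eq:A1}, and apply
Lemma~\ref{lem:select}(iii). This shows that $\|\Mb\|^p\simeq\sup_\cS C_\cS$.

Fix $\cS$. For $P\in\cS$, let $\mathbb E_Pg$ be obtained from $g\one_P$ by
averaging on each maximal cube of $\cS$ strictly contained in $P$. Sparseness
and the maximal theorem give, for $1<q<\infty$,
\begin{equation}\label{eq:pyth}
\sum_P\|\mathbb E_Pg\|_q^q\lesssim\|g\|_q^q,\qquad
\Bigl\|\sum_P\mathbb E_Pg_P\Bigr\|_q^q\lesssim\sum_P\|g_P\|_q^q .
\end{equation}
The second estimate is dual to the first. Both are standard; compare \cite{HH}.

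Let $(b,q)$ be either $(b_1,p_1)$ or $(b_2,p_2)$. Put
\[
D_P=\mathbb E_Pb-\av b_P\one_P,\qquad m_P=\|D_P\|_{q'}^{q'},
\]
and let $\sigma$ be the measure on $\cS$ with masses $m_P$. For $Q\in\cS$, we have
$b^Q\one_Q=\sum_{P\in\cS(Q)}D_P$. We also have
$\|D_P\|_{q'}\le2\|\mathbb E_P(b^Q\one_Q)\|_{q'}$ for $P\in\cS(Q)$. Thus
\eqref{eq:pyth} gives
\begin{equation}\label{eq:sigma}
\sigma(Q)\simeq\int_Q|b^Q|^{q'},\qquad Q\in\cS .
\end{equation}

Given $f\ge0$, set $\alpha_P=m_P^{-1/q}\|\mathbb E_Pf\|_q$ when $m_P>0$, and
$\alpha_P=0$ otherwise. Then $\|\alpha\|_{L^q(\sigma)}\lesssim\|f\|_q$, and
\[
\int_Q|b^Q|f\le\sum_{P\in\cS(Q)}\int|D_P|\,\mathbb E_Pf\le\sigma(Q)\av\alpha_Q^\sigma .
\]
Conversely, given $\alpha\ge0$, set
\[
j_P=|D_P|^{q'-2}\overline{D_P},\qquad
f=\sum_P\alpha_P(j_P-\av{j_P}_P\one_P),
\]
with $j_P=0$ where $D_P=0$. By \eqref{eq:pyth},
$\|f\|_q\lesssim\|\alpha\|_{L^q(\sigma)}$. In the integral $\int_Qb^Qf$, a cube
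$P\subset Q$ contributes $\alpha_Pm_P$. Every other summand of $f$ is constant on
$Q$ and contributes zero. Hence $\int_Qb^Qf=\sigma(Q)\av\alpha_Q^\sigma$.

Let $\sigma_1,\sigma_2$ be the measures obtained from $b_1,b_2$. By
\eqref{eq:sigma}, $\sigma_i(Q)\simeq|Q|V_i(Q)$. So $C_\cS$ is comparable to the
best constant in
\[
\sum_{Q\in\cS}\lambda_Q\bigl(\av{\alpha_1}_Q^{\sigma_1}\av{\alpha_2}_Q^{\sigma_2}\bigr)^p
\le C\|\alpha_1\|^p_{L^{p_1}(\sigma_1)}\|\alpha_2\|^p_{L^{p_2}(\sigma_2)} .
\]
Let $M^\sigma$ be the maximal operator of the tree, which is bounded on
$L^q(\sigma)$ by Doob's inequality. Since $p\le1$,
\[
\av{\alpha^p}_Q^\sigma\le(\av\alpha_Q^\sigma)^p\le\av{(M^\sigma\alpha)^p}_Q^\sigma .
\]
The last best constant is therefore comparable to the one in
Lemma~\ref{lem:testing}, with $\mu_Q=\lambda_Q$ and $r_i=p_i/p$. Here
$r_i-1=p_i/p_j$. Taking the supremum over $\cS$ gives
$\|\Mb\|^p\simeq J_1^p+J_2^p$.
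\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:testing}, together with the bound
$\|\Mb\|\lesssim N$, prove Theorem~\ref{thm:main}.

\end{document}
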